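# Hamilton–Jacobi equations for controlled gradient flows: well-posedness from the evolution variational inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti, Kraaij and Tonon proved a comparison principle for the Hamilton–Jacobi equation of a controlled gradient flow in a metric space. Besides the evolution variational inequality (EVI), they assume that the space is geodesic, that the energy satisfies a regularity condition along approximate geodesics, and that the data are uniformly continuous. We remove all three assumptions, and we show that squared distances suffice as test functions. We also solve the abstract existence problem left open by Conforti, Kraaij, Tamanini and Tonon: solutions exist for all bounded continuous data if and only if the space is a length space. The solution is the value function of a control problem, and for Lipschitz data a splitting scheme approximates it to first order.

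## 1. Introduction

### 1.1 Setting

Fix $\lambda>0$. We study the equation formally written as
$$f-\lambda Hf=h,\qquad Hf=-\langle\operatorname{grad}f,\operatorname{grad}\mathcal E\rangle+\tfrac12\|\operatorname{grad}f\|^2 .$$

Let $(E,d)$ be a complete metric space, let $\mathcal E:E\to(-\infty,\infty]$ be proper and lower semicontinuous, and let $\kappa\in\mathbb R$. Write $d_z=d(\cdot,z)$. For $z\in\operatorname{dom}\mathcal E$, put
$$G_z=\mathcal E(z)-\mathcal E-\tfrac\kappa2d_z^2 .$$

**Standing hypothesis.** The energy has an $\mathrm{EVI}_\kappa$ gradient flow on $E$. That is, there is a semigroup $(S_t)_{t\ge0}$ on $E$, with $S_0=\mathrm{id}$ and continuous orbits, such that $S_tx\in\operatorname{dom}\mathcal E$ and
$$\frac{d^+}{dt}\,\frac12 d_z^2(S_tx)\le G_z(S_tx)\qquad(t>0,\ x\in E,\ z\in\operatorname{dom}\mathcal E).\tag{EVI}$$
Here $d^+/dt$ is the upper right Dini derivative.

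Let $D\subset\operatorname{dom}\mathcal E$ be the set where the slope $|\partial\mathcal E|(z)=\limsup_{y\to z}(\mathcal E(z)-\mathcal E(y))^+/d(y,z)$ is finite. The slope is $0$ at isolated points. With $\hat\kappa=\min(\kappa,0)$, the *Tataru distance* is
$$d_T(y,x)=\inf_{t\ge0}\{t+e^{\hat\kappa t}d(y,S_tx)\}.$$

Given $a>0$, $z\in\operatorname{dom}\mathcal E$ and functions $(\varphi,\ell,p)$ on $E$, define the *test*
$$
\begin{aligned}
F&=\tfrac a2d_z^2+\varphi,\\
g^\dagger&=aG_z+\ell+\tfrac12(ad_z+p)^2,\\
g^\ddagger&=-aG_z-\ell+\tfrac12a^2d_z^2-ad_zp-\tfrac12p^2 .
\end{aligned}\tag{1}
$$
Formally, $HF\le g^\dagger$ and $H(-F)\ge g^\ddagger$. We consider three classes of tests.

* **Quadratic tests:** $\varphi=\ell=p=0$ and $z\in D$.
* **Tataru tests** [CKT1]: $\varphi=b\,d_T(\cdot,\mu)+c$ and $\ell=p=b$, where $b>0$, $c\in\mathbb R$ and $\mu\in E$.
* **Cylindrical tests** [CKT2, CKTT]: $\varphi=\phi(\frac12d_{\mu_1}^2,\dots,\frac12d_{\mu_k}^2)$, $\ell=\sum_i\partial_i\phi\,G_{\mu_i}$ and $p=\sum_i\partial_i\phi\,d_{\mu_i}$. Here $z,\mu_i\in D$, and $\phi\in C^\infty([0,\infty)^k)$ has $\partial_i\phi>0$.

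We use the notion of solution of [CKT1, Definition 2.12].

**Definition.** Fix a class of tests and a bounded function $h$. A bounded upper semicontinuous $u$ is a *subsolution* if for every test there is a sequence $(x_n)$ with
$$(u-F)(x_n)\to\sup(u-F),\qquad\limsup_n\,(u-h-\lambda g^\dagger)(x_n)\le0.$$
A bounded lower semicontinuous $v$ is a *supersolution* if for every test there is a sequence $(x_n)$ with
$$(v+F)(x_n)\to\inf(v+F),\qquad\liminf_n\,(v-h-\lambda g^\ddagger)(x_n)\ge0.$$
A *solution* is both. We speak of quadratic, Tataru and cylindrical solutions.

### 1.2 Best previous results

The main theorem of [CKT1] (Theorem 2.13) states that
$$\sup(u-v)\le\sup(h^\dagger-h^\ddagger)\tag{2}$$
for every Tataru subsolution $u$ with datum $h^\dagger$ and every Tataru supersolution $v$ with datum $h^\ddagger$. It makes three assumptions beyond the standing hypothesis.

* **(G)** $E$ is geodesic.
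* **(R)** For $\rho\in D$ and $\pi\in\operatorname{dom}\mathcal E$ there is a geodesic $\zeta$ from $\rho$ to $\pi$ such that, for each $\theta>0$, some curve $\zeta_\theta$ satisfies
$$\limsup_{t\downarrow0}\frac{d(\zeta_\theta(t),\zeta(t))}t\le\theta,\qquad\liminf_{t\downarrow0}\frac{\mathcal E(\zeta_\theta(t))-\mathcal E(\rho)}t\le|\partial\mathcal E|(\rho)\,(d(\rho,\pi)+\theta).$$
* **(U)** The data are uniformly continuous. Remark 2.15 there notes a localized version of this condition.

The sequel [CKT2] transfers (2) to cylindrical tests under an additional weak compactness assumption. Its authors note that they could not connect the quadratic tests to the Tataru tests.

Existence is proved in [CKTT] for $E=\mathcal P_2(\mathbb R^n)$, energies satisfying McCann's condition, and bounded data that are continuous for a $p$-Wasserstein distance with $p<2$. That paper explicitly leaves open "the development of an abstract existence theory".

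To my knowledge, these are the strongest results for this equation in the metric setting. They build on [Ta, CL, Fe, FK]. For related theories, see [AF, GS] (metric spaces, without the singular drift), [Fu] (Banach spaces) and [STV] (the compact spaces on which slope eikonal equations are solvable).

### 1.3 New results

Only the standing hypothesis is assumed in the following theorems.

**Theorem A (comparison).** *Let $h^\dagger$ be bounded and upper semicontinuous, and let $h^\ddagger$ be bounded and lower semicontinuous. Then (2) holds for every quadratic subsolution $u$ with datum $h^\dagger$ and every quadratic supersolution $v$ with datum $h^\ddagger$. The same holds for Tataru and cylindrical sub- and supersolutions.*

To state the existence theorem we give a metric meaning to $\|\dot\gamma+\operatorname{grad}\mathcal E(\gamma)\|\le w$. A *controlled trajectory* is a continuous curve $\gamma:[0,\infty)\to E$, together with a nonnegative $w\in L^2_{\rm loc}[0,\infty)$, such that
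$$d(\gamma_t,S_{t-s}\gamma_s)\le\int_s^te^{-\kappa(t-r)}w_r\,dr\qquad(0\le s\le t).\tag{3}$$
The value function is
$$W(x)=\sup_{(\gamma,w):\,\gamma_0=x}\ \int_0^\infty e^{-t/\lambda}\Big(\frac{h(\gamma_t)}\lambda-\frac{w_t^2}2\Big)dt .$$

**Theorem B (existence).** *The following are equivalent.*

1. *$E$ is a length space.*
2. *For every bounded continuous $h$, the function $W$ is continuous and is a quadratic, Tataru and cylindrical solution.*
3. *For every bounded Lipschitz $h$, there is a quadratic solution.*

*In that case $W$ is the unique solution in each of the three senses.*

For bounded $f$ and $\sigma>0$, define the Hopf–Lax operators
$$P_\sigma f(z)=\sup_x\Big\{f(x)-\frac{d^2(x,z)}{2\sigma}\Big\},\qquad Q_\sigma f=-P_\sigma(-f).$$

**Theorem C (splitting).** *Let $h$ be bounded and $L$-Lipschitz, and let $\tau>0$. Let $W_\tau$ be the unique bounded solution of*
$$W_\tau(x)=\int_0^\tau\frac{e^{-t/\lambda}}\lambda h(S_tx)\,dt+e^{-\tau/\lambda}(P_\tau W_\tau)(S_\tau x).$$
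*Every quadratic subsolution $u$ and supersolution $v$ with datum $h$ satisfy $u-\varepsilon_\tau\le W_\tau\le v+\varepsilon_\tau$, where*
$$\varepsilon_\tau=\tau\Big(\tfrac12L^2e^{2|\kappa|\tau}+2|\kappa|\operatorname{osc}h\Big),\qquad\operatorname{osc}h=\sup h-\inf h.$$
*In a length space, therefore, $\|W-W_\tau\|_\infty\le\varepsilon_\tau$.*

**Examples.** Taking $E$ to be the closure of the domain of the energy, we obtain existence and uniqueness for:

* every proper, lower semicontinuous, $\kappa$-convex energy on a complete CAT(0) space;
* every proper, lower semicontinuous energy on $\mathcal P_2(\mathbb R^n)$ that is $\kappa$-convex along generalized geodesics;
* the relative entropy on the Wasserstein space over an $\mathrm{RCD}(K,\infty)$ space.

The EVI flows are supplied by [AGS1, Theorems 4.0.4 and 11.2.1] and [AGS3].

Condition (R) already fails in simple cases. Take $\mathcal E(x)=|x|$ on $\mathbb R$ with $\rho=0$ and $\pi=1$. Or take $\mathcal E(\mu)=\int|x|\,d\mu$ on $\mathcal P_2(\mathbb R^n)$ with $\rho=\delta_0$ and $\pi=\delta_e$, where $|e|=1$. In both cases $\mathcal E$ is $1$-Lipschitz, $\mathcal E(\zeta(t))=t$ and $|\partial\mathcal E|(\rho)=0$. So (R) would give $1-\theta\le0$ for all $\theta>0$.

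**Method and credit.** We do not double variables. We move the centre of a Hopf–Lax convolution along the flow and let its coefficient solve a Riccati equation. The energy terms and the quadratic terms then cancel exactly (Proposition 3). We iterate the resulting inequalities with adaptive time steps.

Differentiating the Hopf–Lax formula in a general metric space is an idea from [AGS2]. Interpolating it with another semigroup is in the spirit of [BGL, Ku]. Proposition 3 is a form of the sub- and superoptimality principles of [LS]. Curves of the form $S_t\zeta(t)$, used in Section 5, appear in [DS, MTV].

## 2. Preliminaries

We use three standard consequences of (EVI). They hold in any metric space [MS, Theorem 3.5].

* **(F1)** $d(S_tx,S_ty)\le e^{-\kappa t}d(x,y)$.
* **(F2)** $S_tx\in D$ for $t>0$, and $t\mapsto\mathcal E(S_tx)$ is continuous on $(0,\infty)$.
* **(F3)** If $z\in D$, then $|\partial\mathcal E|(S_tz)$ stays bounded as $t\downarrow0$.

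In particular $D$ is dense, and $(t,x)\mapsto S_tx$ is jointly continuous. We also use the *Dini lemma*: a continuous function on an interval is nonincreasing if its upper right derivative is nonpositive at every interior point.

The next lemma is essentially due to Tataru [Ta]; see also [CKT1].

**Lemma 1.**

*(i) $d_T(x,z)\le d_T(x,y)+d_T(y,z)$ and $d_T(y,x)\le t+d(y,S_tx)$. Hence $d_T\le d$, the function $d_T(\cdot,x)$ is $1$-Lipschitz, and $d_T(S_ty,x)\le d_T(y,x)+t$.*

*(ii) If $d_T(y_n,x)\to0$, then $y_n\to x$.*

*(iii) If $\sum_kd_T(x_{k+1},x_k)<\infty$, then $(x_k)$ converges.*

*(iv) Let $\Phi:E\to\mathbb R$ be upper semicontinuous and bounded above, and let $b>0$. There is $\bar x$ with $\Phi(\bar x)\ge\sup\Phi-b$ at which $\Phi-b\,d_T(\cdot,\bar x)$ attains its maximum.*

*Proof.* (i) By (F1),
$$e^{\hat\kappa(t+s)}d(x,S_{t+s}z)\le e^{\hat\kappa t}d(x,S_ty)+e^{\hat\kappa s}d(y,S_sz).$$
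This gives the triangle inequality. The other claims follow from it and the definition.

(ii) There are $t_n\to0$ with $d(y_n,S_{t_n}x)\to0$.

(iii) Choose $t_k\ge0$ so that both $t_k$ and $e_k=d(x_{k+1},S_{t_k}x_k)$ are summable, and put $T=\sum t_k$. By (F1), for $n>k$,
$$d(x_n,S_{t_k+\dots+t_{n-1}}x_k)\le e^{|\kappa|T}\sum_{j\ge k}e_j .$$
For fixed $k$, the points $S_{t_k+\dots+t_{n-1}}x_k$ converge as $n\to\infty$. The right side tends to $0$ as $k\to\infty$. So $(x_n)$ is Cauchy.

(iv) The set $K(x)=\{y:\Phi(y)\ge\Phi(x)+b\,d_T(y,x)\}$ is closed and contains $x$. Moreover, $y\in K(x)$ implies $K(y)\subset K(x)$. Start from $x_0$ with $\Phi(x_0)\ge\sup\Phi-b$, and choose $x_{k+1}\in K(x_k)$ with $\Phi(x_{k+1})\ge\sup_{K(x_k)}\Phi-2^{-k}$. By (iii), $x_k$ converges to some $\bar x\in\bigcap_kK(x_k)$.

If $y\in K(\bar x)$, then $\Phi(y)\le\Phi(x_{k+1})+2^{-k}\le\Phi(\bar x)+2^{-k}$ for all $k$, so $\Phi(y)\le\Phi(\bar x)$. If $y\notin K(\bar x)$, then $\Phi(y)-b\,d_T(y,\bar x)<\Phi(\bar x)$ by definition. ∎

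**Lemma 2.** *Every Tataru or cylindrical subsolution is a quadratic subsolution. The same holds for supersolutions.*

*Proof.* Fix $a>0$ and $z\in D$, and let $b\downarrow0$ along a sequence. In the Tataru case use the test $F_b=\frac a2d_z^2+b\,d_T(\cdot,z)$. In the cylindrical case use the coefficient $a-b$ and $\varphi=\frac b2d_z^2$. In both cases:

* $F_b\ge\frac a2d_z^2$, $F_b(z)=0$, and $F_b\to\frac a2d_z^2$ pointwise;
* $g_b^\dagger$ and $g_b^\ddagger$ equal their quadratic counterparts up to $O(b)(1+d_z^2)$.

For a subsolution $u$, choose $x_b$ with
$$(u-F_b)(x_b)\ge\sup(u-F_b)-b,\qquad(u-h-\lambda g_b^\dagger)(x_b)\le b.$$
Comparison with the point $z$ shows that $d_z(x_b)$ is bounded. For every $x$ we have $(u-\frac a2d_z^2)(x_b)\ge(u-F_b)(x)-b$, so $(x_b)$ is a maximizing sequence for $u-\frac a2d_z^2$. It is the sequence required by the quadratic test. The argument for supersolutions is symmetric. ∎

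Finally, if $|f|\le M$, then $|P_\sigma f|,|Q_\sigma f|\le M$. The supremum and infimum defining $P_\sigma f(z)$ and $Q_\sigma f(z)$ may be restricted to
$$d(x,z)\le2\sqrt{M\sigma}.\tag{4}$$
Consequently $P_\sigma f(z)$ and $Q_\sigma f(z)$ are jointly continuous in $(\sigma,z)\in(0,\infty)\times E$.

## 3. Two one-step inequalities

Put
$$\alpha(t)=\int_0^te^{-2\kappa s}ds,\qquad\beta(t)=\int_0^te^{2\kappa s}ds.$$
Then $\alpha'=1-2\kappa\alpha$, $\beta'=1+2\kappa\beta$, and
$$\alpha(t)/t,\ \beta(t)/t\in[e^{-2|\kappa|t},e^{2|\kappa|t}].\tag{5}$$

**Proposition 3.** *Let $h$ be bounded, $z\in E$ and $\tau>0$. Every quadratic subsolution $u$ satisfies*
$$u(z)\le e^{-\tau/\lambda}P_{\alpha(\tau)}u(S_\tau z)+\int_0^\tau\frac{e^{-t/\lambda}}\lambda P_{\alpha(t)}h(S_tz)\,dt.\tag{6}$$
*Every quadratic supersolution $v$ satisfies*
$$Q_{\beta(\tau)}v(z)\ge e^{-\tau/\lambda}v(S_\tau z)+\int_0^\tau\frac{e^{-t/\lambda}}\lambda Q_{\beta(\tau-t)}h(S_tz)\,dt.\tag{7}$$

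*Proof.* Write $z_t=S_tz$. Fix $t>0$ and a bounded sequence $(x_n)$ in $\operatorname{dom}\mathcal E$, and put $r_n=d(x_n,z_t)$. By (F2), $G_{x_n}(z_{t+s})-G_{x_n}(z_t)\to0$ as $s\downarrow0$, uniformly in $n$. Also $G_{x_n}(z_t)=-G_{z_t}(x_n)-\kappa r_n^2$. So (EVI) and the Dini lemma give
$$\tfrac12d^2(x_n,z_{t+s})\le\tfrac12r_n^2-s\big(G_{z_t}(x_n)+\kappa r_n^2\big)+o(s),\tag{8}$$
with $o(s)$ uniform in $n$.

*Proof of (6).* Fix $\eta>0$. For $t\in[0,\tau]$ put
$$a(t)=\frac1{\alpha(t+\eta)},\qquad U(t)=P_{1/a(t)}u(z_t),\qquad K(t)=P_{1/a(t)}h(z_t).$$
These functions are continuous, and $a'=2\kappa a-a^2$.

Fix $t\in(0,\tau)$, and write $a=a(t)$ and $c=(U(t)-K(t))/\lambda$. Since $z_t\in D$, the definition provides a sequence $(x_n)$ for the test $\frac a2d_{z_t}^2$. It is bounded, because $u(x_n)-\frac a2r_n^2\to U(t)$. Pass to a subsequence with $r_n\to r$. We have
$$u(x_n)-h(x_n)=\big[u(x_n)-\tfrac a2r_n^2\big]-\big[h(x_n)-\tfrac a2r_n^2\big]\ge\lambda c-o(1).$$
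The subsolution inequality therefore yields
$$\liminf_nG_{z_t}(x_n)\ge\frac ca-\frac a2r^2 .$$
In particular, $x_n\in\operatorname{dom}\mathcal E$ for large $n$. By (8),
$$
\begin{aligned}
\limsup_n\frac{a(t+s)}2d^2(x_n,z_{t+s})
&\le\big(a+s(2\kappa a-a^2)\big)\Big(\frac{r^2}2+s\Big(\frac a2r^2-\frac ca-\kappa r^2\Big)\Big)+o(s)\\
&=\frac a2r^2-sc+o(s).
\end{aligned}
$$
Use $x_n$ as a competitor for $U(t+s)$ and let $n\to\infty$. This gives $U(t+s)\ge U(t)+sc-o(s)$. By the Dini lemma,
$$t\mapsto e^{-t/\lambda}U(t)+\int_0^t\lambda^{-1}e^{-s/\lambda}K(s)\,ds$$
is nondecreasing on $[0,\tau]$. Since $U(0)\ge u(z)$, we obtain (6) by letting $\eta\downarrow0$ and using dominated convergence.

*Proof of (7).* For $t\in[0,\tau)$, now put
$$a(t)=\frac1{\beta(\tau-t)},\qquad V(t)=Q_{1/a(t)}v(z_t),\qquad K(t)=Q_{1/a(t)}h(z_t).$$
Then $a'=2\kappa a+a^2$. Fix $t\in(0,\tau)$, and write $a=a(t)$ and $c=(V(t)-K(t))/\lambda$. Take the supersolution sequence $(x_n)$ for $\frac a2d_{z_t}^2$, again with $r_n\to r$. This time $v(x_n)-h(x_n)\le\lambda c+o(1)$, so
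$$\limsup_n\big(-G_{z_t}(x_n)\big)\le\frac ca-\frac a2r^2 .$$
By (8),
$$
\begin{aligned}
\limsup_n\frac{a(t+s)}2d^2(x_n,z_{t+s})
&\le\big(a+s(2\kappa a+a^2)\big)\Big(\frac{r^2}2+s\Big(\frac ca-\frac a2r^2-\kappa r^2\Big)\Big)+o(s)\\
&=\frac a2r^2+sc+o(s).
\end{aligned}
$$
Hence $V(t+s)\le V(t)+sc+o(s)$, and $e^{-t/\lambda}V(t)+\int_0^t\lambda^{-1}e^{-s/\lambda}K(s)\,ds$ is nonincreasing on $[0,\tau)$. By (4) and the lower semicontinuity of $v$, we have $\liminf_{t\uparrow\tau}V(t)\ge v(z_\tau)$. This proves (7). ∎

## 4. Proof of Theorem A

By Lemma 2 it suffices to treat quadratic sub- and supersolutions. Let $M$ bound $|u|,|v|,|h^\dagger|,|h^\ddagger|$, and put $m=\sup(h^\dagger-h^\ddagger)$. Fix $\delta>0$ and $x_0\in E$. Constants $C$ depend only on $M$ and $\kappa$.

**Step 1: a continuity radius.** Let $R(x)$ be the supremum of the $r\in(0,1]$ such that
$$h^\dagger(x')-h^\ddagger(x'')\le m+\delta\quad\text{whenever }d_T(x',x)<r\text{ and }d_T(x'',x)<r.$$
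Such $r$ exist, by semicontinuity and Lemma 1(ii). The triangle inequality for $d_T$ gives
$$R(y)\ge R(x)-d_T(y,x).\tag{9}$$

**Step 2: a chain with slowly varying steps.** Let $\varepsilon\in(0,1)$ be small. Put $y_0=x_0$, $c_0=0$ and $\theta_0=1$. Given $x_k$, define
$$\tau_k=\varepsilon^2R(x_k)^2,\qquad y_{k+1}=S_{\tau_k}x_k,\qquad\theta_{k+1}=e^{-\tau_k/\lambda}\theta_k.$$
Choose $x_{k+1}$ such that
$$u(x_{k+1})-c_{k+1}\ge P_{\alpha(\tau_k)}u(y_{k+1})-\varepsilon2^{-k-1},\qquad c_{k+1}:=\frac{d^2(x_{k+1},y_{k+1})}{2\alpha(\tau_k)}.\tag{10}$$
Then $c_{k+1}\le2M+1$, so
$$d_T(x_{k+1},x_k)\le\tau_k+\sqrt{2\alpha(\tau_k)c_{k+1}}\le C\varepsilon R(x_k).\tag{11}$$
By (9), $R(x_{k+1})\ge(1-C\varepsilon)R(x_k)$. Together with (5), this gives, for small $\varepsilon$,
$$\alpha(\tau_k)\le(1+C\varepsilon)\beta(\tau_{k+1}).\tag{12}$$

Define
$$A_k=\theta_k\int_0^{\tau_k}\frac{e^{-t/\lambda}}\lambda P_{\alpha(t)}h^\dagger(S_tx_k)\,dt,\qquad B_k=\theta_k\int_0^{\tau_k}\frac{e^{-t/\lambda}}\lambda Q_{\beta(\tau_k-t)}h^\ddagger(S_tx_k)\,dt.$$
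By (4), these convolutions involve only points $x'$ with $d_T(x',x_k)\le\tau_k+C\sqrt{\tau_k}$. For small $\varepsilon$ this bound is less than $R(x_k)$. Therefore
$$A_k-B_k\le(m+\delta)(\theta_k-\theta_{k+1}),\qquad|A_k|\le M(\theta_k-\theta_{k+1}).\tag{13}$$

**Step 3: the subsolution along the chain.** Apply (6) at $x_k$ with time $\tau_k$, use (10), multiply by $\theta_k$, and sum. This gives
$$u(x_0)+\sum_{k=1}^n\theta_kc_k\le\sum_{k=0}^{n-1}A_k+\theta_nu(x_n)+\varepsilon.\tag{14}$$
In particular,
$$\sum_{k\ge1}\theta_kc_k\le2M+1.\tag{15}$$

We claim that $\theta_n\to0$. Otherwise $\sum\tau_k<\infty$, and (15) gives $\sum c_k<\infty$. Since $\sqrt{2\alpha(\tau_k)c_{k+1}}\le\alpha(\tau_k)+c_{k+1}$, the first inequality in (11) gives $\sum d_T(x_{k+1},x_k)<\infty$. By Lemma 1(iii), $x_k$ converges to some $x_\infty$. Then (9) gives $\liminf R(x_k)\ge R(x_\infty)>0$, which contradicts $\tau_k\to0$.

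**Step 4: the supersolution along the chain.** Use $y_k$ as a competitor in $Q_{\beta(\tau_k)}v(x_k)$. By (12),
$$Q_{\beta(\tau_k)}v(x_k)\le v(y_k)+(1+C\varepsilon)c_k.$$
So (7) gives
$$\theta_kv(y_k)+(1+C\varepsilon)\theta_kc_k\ge B_k+\theta_{k+1}v(y_{k+1}).$$
Sum over $0\le k<n$ and subtract the result from (14). By (13) and (15),
$$u(x_0)-v(x_0)\le(m+\delta)(1-\theta_n)+2M\theta_n+\varepsilon+C\varepsilon(2M+1).$$
Let $n\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. ∎

## 5. Existence in length spaces

We prove $1\Rightarrow2$ in Theorem B. The implication $2\Rightarrow3$ is trivial, and uniqueness follows from Theorem A. In this section $E$ is a length space and $h$ is bounded and continuous.

### 5.1 Admissible tests and dynamic programming

We treat the three classes of tests together. Call $(\varphi,\ell,p)$ *admissible* if:

* $\varphi$ is locally Lipschitz and bounded below;
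* $p\ge0$ is bounded on bounded sets, and for every $x$ and $q>p(x)$, the function $\varphi$ is $q$-Lipschitz near $x$;
* $\ell:E\to[-\infty,\infty)$ is upper semicontinuous, and $\frac{d^+}{dt}\varphi(S_tx)\le\ell(S_tx)$ for all $t>0$ and $x\in E$.

Sums of admissible triples are admissible. The triple $(\frac a2d_z^2,aG_z,ad_z)$ is admissible by (EVI). Tataru triples are admissible by Lemma 1(i). Cylindrical triples are admissible by (EVI) and the mean value theorem for $\phi$, because the $\partial_i\phi$ are continuous and positive.

Fix a test (1) with an admissible triple. Suppose $x_n\to\bar x$ and $0<t_n\to0$, and let $\Lambda>(aG_z+\ell)(\bar x)$ be real. Then $S_tx_n\to\bar x$ uniformly for $t\le t_n$. Upper semicontinuity and the Dini lemma give
$$F(S_{t_n}x_n)-F(x_n)\le\Lambda t_n\quad\text{for large }n.\tag{16}$$

Orbits of the flow are controlled trajectories with $w=0$, so $|W|\le\|h\|_\infty$. Controlled trajectories are stable under time shifts. They are also stable under concatenation, because for $s<\tau<t$, (F1) gives
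$$d(\gamma_t,S_{t-s}\gamma_s)\le d(\gamma_t,S_{t-\tau}\gamma_\tau)+e^{-\kappa(t-\tau)}d(\gamma_\tau,S_{\tau-s}\gamma_s).$$
Splitting the payoff at time $\tau$ therefore gives the dynamic programming principle
$$W(x)=\sup_{(\gamma,w):\,\gamma_0=x}\Big\{\int_0^\tau e^{-t/\lambda}\Big(\frac{h(\gamma_t)}\lambda-\frac{w_t^2}2\Big)dt+e^{-\tau/\lambda}W(\gamma_\tau)\Big\}.\tag{17}$$

Let $W^*$ and $W_*$ be the upper and lower semicontinuous envelopes of $W$.

### 5.2 The inequalities at attained extrema

**Lemma 4.** *For every test with an admissible triple:*

*(a) if $W^*-F$ attains its maximum at $\bar x$, then $(W^*-h)(\bar x)\le\lambda g^\dagger(\bar x)$;*

*(b) if $W_*+F$ attains its minimum at $\bar x$, then $(W_*-h)(\bar x)\ge\lambda g^\ddagger(\bar x)$.*

*Proof.* Put $r=d(\bar x,z)$ and fix a real $\Lambda>(aG_z+\ell)(\bar x)$.

(a) Choose $x_n\to\bar x$ with $W(x_n)\to W^*(\bar x)$. Choose $0<t_n\to0$ so slowly that
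$$(W-F)(x_n)\ge\sup(W^*-F)-o(t_n).\tag{18}$$
Take $(\gamma^n,w^n)$ starting at $x_n$ that is optimal in (17), with $\tau=t_n$, up to an error $t_n^2$. With $I_n=\int_0^{t_n}(w^n_t)^2dt$, we get
$$(1-e^{-t_n/\lambda})W(x_n)\le\int_0^{t_n}\frac{e^{-t/\lambda}}\lambda h(\gamma_t^n)\,dt+e^{-t_n/\lambda}\Big[W(\gamma^n_{t_n})-W(x_n)-\frac{I_n}2\Big]+t_n^2.\tag{19}$$
Thus $I_n$ is bounded. By (3) and the Cauchy–Schwarz inequality,
$$d(\gamma_t^n,S_tx_n)\le e^{|\kappa|t_n}\sqrt{t_nI_n}\qquad(t\le t_n).$$
So $\gamma^n_t\to\bar x$ uniformly for $t\le t_n$.

Let $q>ar+p(\bar x)$. By (18), (16) and the local Lipschitz bound for $F$, for large $n$,
$$W(\gamma^n_{t_n})-W(x_n)\le F(\gamma^n_{t_n})-F(x_n)+o(t_n)\le q\sqrt{t_nI_n}+\Lambda t_n+o(t_n).$$
Insert this in (19) and use $q\sqrt{t_nI_n}-I_n/2\le q^2t_n/2$. Dividing by $t_n$ and letting $n\to\infty$ gives
$$(W^*-h)(\bar x)/\lambda\le\Lambda+q^2/2.$$
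Taking the infimum over $\Lambda$ and $q$ proves (a).

(b) Choose $x_n\to\bar x$ with $W(x_n)\to W_*(\bar x)$, and $0<t_n\to0$ with
$$(W+F)(x_n)\le\inf(W_*+F)+o(t_n).$$
Put $l_n=d(x_n,z)+t_n^2$. Since $E$ is a length space, there is an $l_n$-Lipschitz curve $\zeta_n:[0,1]\to E$ from $x_n$ to $z$. Extend it by the constant $z$, and set
$$\gamma^n_t=S_t\zeta_n(at),\qquad w^n_t=al_ne^{-\kappa t}.$$
This is a controlled trajectory. Indeed, by (F1),
$$d(\gamma^n_t,S_{t-s}\gamma^n_s)=d\big(S_t\zeta_n(at),S_t\zeta_n(as)\big)\le e^{-\kappa t}al_n(t-s),$$
which is the right side of (3). Also $\gamma^n_t\to\bar x$ uniformly for $t\le t_n$.

For large $n$, the point $\xi_n=\zeta_n(at_n)$ satisfies $d(\xi_n,x_n)\le at_nl_n$ and $d(\xi_n,z)\le(1-at_n)l_n$. Hence
$$F(\xi_n)-F(x_n)\le t_n\big(-a^2r^2+ar\,p(\bar x)\big)+o(t_n).$$
Applying (16) to $\xi_n$, we obtain
$$W(\gamma^n_{t_n})-W(x_n)\ge F(x_n)-F(S_{t_n}\xi_n)-o(t_n)\ge t_n\big(a^2r^2-ar\,p(\bar x)-\Lambda\big)-o(t_n).$$
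The control cost up to time $t_n$ is $\frac12a^2r^2t_n+o(t_n)$. Use this trajectory in (17), divide by $t_n$, and let $n\to\infty$:
$$(W_*-h)(\bar x)/\lambda\ge\tfrac12a^2r^2-ar\,p(\bar x)-\Lambda.$$
Letting $\Lambda$ decrease to $(aG_z+\ell)(\bar x)$ proves (b). ∎

### 5.3 Conclusion

Fix a test with an admissible triple. Apply Lemma 1(iv) to $\Phi=W^*-F$ with $b=1/n$. This gives a maximizing sequence $(x_n)$ for $\Phi$ such that $\Phi-\frac1nd_T(\cdot,x_n)$ attains its maximum at $x_n$. The sequence is bounded, because $W^*$ is bounded and $\varphi$ is bounded below.

Apply Lemma 4(a) with the admissible triple $(\varphi+\frac1nd_T(\cdot,x_n),\ \ell+\frac1n,\ p+\frac1n)$. Since $d_z(x_n)$ and $p(x_n)$ are bounded,
$$(W^*-h-\lambda g^\dagger)(x_n)\le O(1/n).$$
So $W^*$ is a subsolution for all admissible tests. The same argument with $\Phi=-(W_*+F)$ and Lemma 4(b) shows that $W_*$ is a supersolution.

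Theorem A gives $W^*\le W_*$. Thus $W$ is continuous and is a solution for all admissible tests. ∎

## 6. Necessity of the length property

We prove $3\Rightarrow1$ in Theorem B. A complete metric space is a length space if, for all $y,z$ and $\eta>0$, some point lies within $d(y,z)/2+\eta$ of both $y$ and $z$ [BBI, Theorem 2.4.16]. Since $D$ is dense, it suffices to find such approximate midpoints for distinct $y,z\in D$.

**Step 1: a pointwise bound.** We show that every quadratic solution $u$ with continuous datum $h$ satisfies
$$u(x)\ge h(x)-\tfrac\lambda2|\partial\mathcal E|^2(x)\qquad(x\in D).\tag{20}$$
The supersolution property for the test $\frac n2d_x^2$ gives a point $x_n$ such that, with $r_n=d(x_n,x)$,
$$u(x_n)+\tfrac n2r_n^2\le u(x)+\tfrac1n,\qquad(u-h)(x_n)\ge\lambda\big(-nG_x(x_n)+\tfrac12n^2r_n^2\big)-\tfrac1n.$$
The first inequality gives $x_n\to x$. Since $u$ is continuous, it also gives $nr_n^2\to0$. For $\sigma>|\partial\mathcal E|(x)$ and large $n$,
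$$-nG_x(x_n)+\tfrac12n^2r_n^2\ge-\sigma nr_n+\tfrac12(nr_n)^2+\tfrac\kappa2nr_n^2\ge-\tfrac12\sigma^2-o(1).$$
This proves (20).

Now fix distinct $y,z\in D$ and $\eta>0$, and put $r=d(y,z)$. Let $u_N$ be a quadratic solution for the datum
$$h_N=-\tfrac\lambda2N^2\min\{1,(d_z/\eta-1)^+\}.$$
A constant is a quadratic solution for the same constant datum, as one sees by taking every term of the sequence equal to the centre of the test. So Theorem A gives $-\frac\lambda2N^2\le u_N\le0$. All asymptotics below are for $N\to\infty$, with $y,z,\eta$ fixed.

**Step 2: a lower bound at $y$.** Apply (7) at $z$ with time $r/N$, using $y$ as a competitor:
$$u_N(y)+\frac{r^2}{2\beta(r/N)}\ge e^{-r/(N\lambda)}u_N(S_{r/N}z)-\frac{Nr}2.$$
For large $N$ we have $h_N(S_{r/N}z)=0$. By (20) and (F3), $u_N(S_{r/N}z)\ge-O(1)$. By (5), it follows that
$$u_N(y)\ge-Nr-O(1).\tag{21}$$

**Step 3: a short chain.** Put $\tau=N^{-3}$, $\theta=e^{-\tau/\lambda}$ and $x_0=y$. Choose $x_{k+1}$ to attain the supremum in $P_{\alpha(\tau)}u_N(S_\tau x_k)$ up to $2^{-k-1}$. Put $e_{k+1}=d(x_{k+1},S_\tau x_k)$. Since $|u_N|=O(N^2)$, we have $\sup_ke_k=O(N^{-1/2})$.

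Let $n$ be the first index such that $d(S_sx_n,z)\le3\eta$ for some $s\in[0,\tau]$. Set $n=\infty$ if there is none. For large $N$, (4) shows that
$$P_{\alpha(t)}h_N(S_tx_k)=-\tfrac\lambda2N^2\qquad(k<n,\ 0<t\le\tau).$$
Sum (6) as in (14), and use $u_N\le0$ and (21). For every finite $j\le n$,
$$\frac\lambda2N^2(1-\theta^j)+\sum_{k=1}^j\theta^k\frac{e_k^2}{2\alpha(\tau)}\le1-u_N(y)\le Nr+O(1).$$
Thus $1-\theta^j=O(1/N)$ uniformly in $j$. Hence $n<\infty$ and $n\tau=O(1/N)$.

Take $j=n$. Using $\lambda(1-\theta^n)\ge\theta^nn\tau$ and the arithmetic–geometric mean inequality,
$$Nr+O(1)\ge\theta^n\sum_{k=1}^n\Big(\frac{N^2\tau}2+\frac{e_k^2}{2\alpha(\tau)}\Big)\ge\theta^nN\sqrt{\frac\tau{\alpha(\tau)}}\ \sum_{k=1}^ne_k.$$
Therefore $\sum_{k=1}^ne_k\le r+o(1)$.

**Step 4: an approximate midpoint.** With $s$ as in the definition of $n$, put $q_k=S_{(n-k)\tau+s}x_k$ for $0\le k\le n$. Then $q_0=S_{n\tau+s}y\to y$ and $d(q_n,z)\le3\eta$. By (F1),
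$$d(q_{k-1},q_k)\le e^{|\kappa|(n+1)\tau}e_k.$$
So the chain $(q_k)$ has total length at most $r+o(1)$, and its steps are uniformly $o(1)$. Let $k$ be the first index at which at least half of its length has been covered. Then
$$d(q_k,y)\le r/2+o(1),\qquad d(q_k,z)\le r/2+3\eta+o(1).$$
Since $\eta$ is arbitrary, $E$ is a length space. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Put $\theta=e^{-\tau/\lambda}$ and $\bar h(x)=\int_0^\tau\lambda^{-1}e^{-t/\lambda}h(S_tx)\,dt$. For $\sigma>0$ and bounded $f$, define
$$T_\sigma f=\bar h+\theta\,(P_\sigma f)\circ S_\tau.$$
This map is monotone, and $T_\sigma(f+c)=T_\sigma f+\theta c$ for constants $c$. It is therefore a contraction in the supremum norm. Let $f_\sigma$ be its fixed point, so that $W_\tau=f_\tau$. By iteration,
$$f\le T_\sigma f+(1-\theta)c\ \Longrightarrow\ f\le f_\sigma+c,\tag{22}$$
and likewise with both inequalities reversed.

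**Dependence on $\sigma$.** We have
$$f_\sigma(x)=\sup_{(x_k):\,x_0=x}\Big\{\sum_{k\ge0}\theta^k\bar h(x_k)-\frac1{2\sigma}\sum_{k\ge0}\theta^{k+1}d^2(x_{k+1},S_\tau x_k)\Big\},$$
because the right side is a bounded fixed point of $T_\sigma$. The first sum lies in $[\inf h,\sup h]$, and the cost term vanishes for $x_k=S_{k\tau}x$. So only sequences whose cost term is at most $\operatorname{osc}h$ matter. For $\sigma<\sigma'$, this gives
$$0\le f_{\sigma'}-f_\sigma\le(\sigma'/\sigma-1)\operatorname{osc}h.$$
Subdividing $[\sigma,\sigma']$ geometrically and passing to the limit replaces $\sigma'/\sigma-1$ by $\log(\sigma'/\sigma)$. By (5),
$$\|f_{\alpha(\tau)}-W_\tau\|_\infty,\ \|f_{\beta(\tau)}-W_\tau\|_\infty\le2|\kappa|\tau\operatorname{osc}h.\tag{23}$$

**Subsolutions.** Since $h$ is $L$-Lipschitz, $P_\sigma h\le h+L^2\sigma/2$. So (6) gives
$$u\le T_{\alpha(\tau)}u+(1-\theta)L^2\alpha(\tau)/2.$$
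By (22), $u\le f_{\alpha(\tau)}+L^2\alpha(\tau)/2$.

**Supersolutions.** The function $\tilde v=Q_{\beta(\tau)}v$ satisfies $\tilde v\le P_{\beta(\tau)}\tilde v\le v$. Since $Q_\sigma h\ge h-L^2\sigma/2$, (7) gives
$$\tilde v\ge T_{\beta(\tau)}\tilde v-(1-\theta)L^2\beta(\tau)/2.$$
Hence $v\ge\tilde v\ge f_{\beta(\tau)}-L^2\beta(\tau)/2$.

Combining these two bounds with (23) and (5) gives $u-\varepsilon_\tau\le W_\tau\le v+\varepsilon_\tau$. In a length space, Theorem B allows us to take $u=v=W$. ∎
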